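\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bdf}{\bm{f}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\kn}{\kappa_{n}}
\newcommand{\knp}{\kappa_{n+1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Intermittency and a modified energy in $3D$ Navier-Stokes turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gibbon and Doering divided the time-axis of a weak solution of the forced $3D$
Navier-Stokes equations into `good' and `bad' intervals by means of a
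time-averaged inequality between successive moments $\kn$ of the energy
spectrum. A short proof of their theorem is given here, including the bound on
$\av{\kn}$ in which its difficulty lies. A small multiple of a negative power
of the $n$th Sobolev norm is subtracted from the energy. The result obeys an
energy inequality whose dissipation term controls $\kn$, so that one
integration in time replaces the ladder of differential inequalities and the
chain of intermediate averages used before. The nonlinear term is estimated by
the Cauchy-Schwarz inequality and a count of lattice points. The constants are
explicit, and the same integration gives a smaller bound on the widths of the
bad intervals.
\end{abstract}

\section{Introduction}\label{intro}

The subject of this paper is the alternation of long calm periods with short
bursts of small-scale activity in turbulent flow, known since the measurements
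of Batchelor \& Townsend \cite{BT} as dissipation-range intermittency. Gibbon
\& Doering \cite{GD} found a counterpart of it for Leray's weak solutions.
Their key result, Theorem 3 of \cite{GD}, is a time-averaged inequality whose
integrand separates the time-axis, according to its sign, into good and bad
intervals. The aim here is to prove that theorem more simply.

Nearly all the work behind it goes into a bound on the long-time averages of
the spectral moments $\kn$. This bound is due to Doering \& Gibbon \cite{DG02}
and descends from the estimates of Foias, Guillop\'e \& Temam \cite{FGT}. Its
proof in \cite{GD} starts from separate differential inequalities for the
energy, the enstrophy and the higher derivatives, the last being quoted from
\cite{DGbook}. An $L^{\infty}$ interpolation inequality and a succession of
H\"older inequalities in time then lead through the averages of several
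auxiliary ratios of norms. Later work of Gibbon \cite{G09,G18} takes the
estimates of \cite{FGT} as its input, and their recent extension by Wang, Wei,
Wu \& Zhou \cite{WWWZ} again climbs a ladder of inequalities.

The argument closest to the present one is that of Zheligovsky \cite{Zh}, who
recovers the exponents of \cite{FGT} from an energy-type functional containing
a solution-dependent length. His length is an implicitly defined Gevrey radius,
and his functional is built on the solution of an auxiliary pseudo-differential
system. The functional used below may be regarded as an explicit two-term
counterpart, built on the velocity itself. Its correction term is a multiple of
the variable called $Y_{n}$ in \cite{GD}, the use of which goes back to
\cite{FGT}. For $n=1$, pairing the energy with the reciprocal of the enstrophy
is a familiar route to small-data regularity; see Lu \& Doering \cite{LD}.

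The setting is that of \cite[\S4]{GD}. On the periodic cube $[0,L]^{3}$,
\begin{equation}\label{NS}
\bu_{t}+\bu\cdot\nabla\bu=\nu\Delta\bu-\nabla p+\bdf(\bx),
\qquad \nabla\cdot\bu=0,
\end{equation}
where $\bu$ has mean zero and the divergence-free force has Fourier modes only
at $|\bk|=\ell^{-1}$, with $\ell=L/2\pi$. The notation is collected in Table
\ref{tab1}. Long-time averages are
\begin{equation}\label{avdef}
\av{g}=\mathop{\mathrm{LIM}}_{T\to\infty}\frac1T\int_{0}^{T}g(t)\,dt,
\end{equation}
with LIM a generalized limit. They are linear and positive with $\av{1}=1$, so
Jensen's inequality applies to them. It is assumed throughout that
\begin{equation}\label{range}
\Gr\geq4,\qquad 0\leq\delta\leq\tfrac12,
\end{equation}
which includes the regime $\Gr\to\infty$, $0<\delta<\frac16$ of \cite{GD}.

\begin{table}[ht]
\centering
\caption{\label{tab1}Parameters and variables. Unlike those in \cite{GD},
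$H_{n}$ and $F_{n}$ are taken per unit volume; this leaves $\kn$ unchanged.
The time $\tau$ is that of \cite[\S3.1]{GD}.}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Quantity & Definition\\
\hline
Derivative norms & $H_{n}=L^{-3}\|\nabla^{n}\bu\|_{2}^{2}
   =\sum_{\bk}|\bk|^{2n}|\hat\bu_{\bk}|^{2}$\\
Grashof number & $\Gr=\ell^{3}\nu^{-2}L^{-3/2}\|\bdf\|_{2}$\\
Reynolds number & $\Rey=\ell\nu^{-1}\av{H_{0}}^{1/2}$\\
Box frequency, forcing time & $\omega_{0}=\nu L^{-2}$,\quad
   $\tau=\ell^{2}\nu^{-1}\Gr^{-(1/2+\delta)}$\\
Norms with forcing & $F_{n}=H_{n}+\tau^{2}L^{-3}\|\nabla^{n}\bdf\|_{2}^{2}$\\
Spectral moments & $\kn=(F_{n}/F_{0})^{1/2n}$\\
Exponents & $\lambda_{n}=3-\frac{5}{2n}+\frac{\delta}{n}$\\
\hline
\end{tabular}
\end{table}

A \emph{weak solution} means any Leray-Hopf solution: it has finite energy,
$H_{1}$ is integrable over bounded time intervals, and the energy inequality
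holds starting from $t=0$ and from almost every later time. One classical fact
is quoted, namely Leray's structure theorem (\cite{Leray}; see \cite{FGT,Temam}
for the forced periodic case):
\begin{quote}\itshape
There are at most countably many disjoint `regular intervals' $(s_{j},t_{j})$,
whose union has full measure in $(0,\infty)$, such that $\bu$ is smooth on each
of them and $H_{1}(t)\to\infty$ as $t\uparrow t_{j}$ whenever $t_{j}<\infty$.
\end{quote}
This is a qualitative consequence of local existence and weak-strong
uniqueness, and it supplies none of the estimates below.

\section{Summary of the argument}\label{summary}

Choose units in which $\ell=\nu=1$, and put $\theta=1/(2n-1)$. Let $\rho(t)$ be
the length at which the scale-invariant quantity $\rho^{2n-1}F_{n}$ equals a
small constant $\eps$. Multiply the evolution equation for $F_{n}$ by
$\rho^{2n}$ and add it to the energy inequality. Three things then happen:
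\begin{enumerate}
\item The time derivatives combine into that of the modified energy
$E=F_{0}-(2n-1)\eps\rho$.
\item The nonlinear term is at most half of the combined dissipation
$F_{1}+\rho^{2n}F_{n+1}$.
\item The combined dissipation is at least $\eps F_{n}^{\theta}$.
\end{enumerate}
The outcome, Proposition \ref{energyprop} in \S\ref{modified}, is
\[
\dot E+\eps F_{n}^{\theta}\leq 6\,\Gr\,F_{0}^{1/2}.
\]
Because $E$ is comparable to $F_{0}$, division by $E^{\theta}$ turns the second
term into a power of $\kn$. Integration over a long time gives
$\av{L\kn}\leq c_{n}\Rey^{\lambda_{n}}$ (Theorem \ref{avthm} in
\S\ref{longav}), and Jensen's inequality then gives the theorem of Gibbon \&
Doering (Theorem \ref{mainthm} in \S\ref{inter}). The proof is complete at that
point. The properties that give the good and bad intervals their names are
deduced afterwards, in \S\ref{good} and \S\ref{bad}.

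\section{Energy estimates}\label{estimates}

\subsection{The forcing and the Reynolds number}\label{forcing}

From now on $\ell=\nu=1$, so that $L=2\pi$ and
$\bk\in\mathbb{Z}^{3}\setminus\{0\}$. With
$(\bu,\bv)=L^{-3}\int\bu\cdot\bv\,dV$ we have $(\bdf,\bdf)=\Gr^{2}$ and
$\av{H_{0}}=\Rey^{2}$. Since $-\Delta\bdf=\bdf$,
\begin{equation}\label{phi}
F_{n}=H_{n}+\phi\quad(n\geq0),\qquad \phi=\Gr^{1-2\delta},\qquad
1\leq\phi\leq\Gr .
\end{equation}
The moment $\kn$ is the $L^{2n}$-norm of $|\bk|$ for the probability weights
$(|\hat\bu_{\bk}|^{2}+\tau^{2}|\hat\bdf_{\bk}|^{2})/F_{0}$, so
$1\leq\kn\leq\knp$. The force enters at every level $n$ through the same
quantity
\begin{equation}\label{P}
P=(\bdf,\bu)+\phi,\qquad
2|P|\leq2\,\Gr\,\bigl(H_{0}^{1/2}+\phi^{1/2}\bigr)\leq3\,\Gr\,F_{0}^{1/2}.
\end{equation}
In particular the energy inequality gives, in the sense of distributions,
\begin{equation}\label{Leray}
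\dot F_{0}\leq-2F_{1}+2P .
\end{equation}
It implies $\dot H_{0}\leq-H_{0}+\Gr^{2}$. Hence $F_{0}$ is bounded, and
$F_{0}\leq2\,\Gr^{2}$ after an initial transient.

To compare $\Gr$ with $\Rey$, we follow Doering \& Foias \cite{DF} and test
(\ref{NS}) against $\bdf$:
\[
\frac{d}{dt}(\bdf,\bu)=\Gr^{2}-(\bdf,\bu)+(\bu\cdot\nabla\bdf,\bu).
\]
The left side averages to zero. Only six wave-vectors have $|\bk|=1$, so the
last term is at most $\sqrt6\,\Gr\,H_{0}$ in modulus. Therefore
$\Gr\leq\Rey+\sqrt6\,\Rey^{2}$, and since $\Gr\geq4$,
\begin{equation}\label{GrRe}
\Rey>1,\qquad \Gr\leq4\,\Rey^{2},\qquad \av{F_{0}}\leq5\,\Rey^{2}.
\end{equation}

\subsection{The modified energy}\label{modified}

Fix $n\geq1$ and define, on the regular intervals,
\begin{equation}\label{Edef}
\theta=\frac{1}{2n-1},\qquad \eps=4^{-n-4},\qquad
\rho=\left(\frac{\eps}{F_{n}}\right)^{\theta},\qquad
E=F_{0}-(2n-1)\eps\rho .
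\end{equation}
By (\ref{phi}), $0<\rho<1$ and $\frac12\leq\frac12F_{0}\leq E\leq F_{0}$.

\begin{proposition}\label{energyprop}
For every weak solution, $F_{n}^{\theta}$ is locally integrable on $(0,\infty)$
and, in the sense of distributions,
\begin{equation}\label{key}
\dot E+\eps F_{n}^{\theta}\leq6\,\Gr\,F_{0}^{1/2}.
\end{equation}
\end{proposition}

\begin{remark}
The two estimates in Step 1 are standard. Bounds of the first kind can be found
in \cite{RSS}, and the second is Hardy's device for Carlson's inequality
\cite{Hardy}. For a Galerkin approximation Steps 1 and 2 are the whole proof.
\end{remark}

\begin{proof}
\textbf{Step 1:} On a regular interval, testing (\ref{NS}) against
$(-\Delta)^{n}\bu$ gives
\begin{equation}\label{Fn}
\dot F_{n}=-2F_{n+1}+2N+2P,\qquad
N=-\bigl(\nabla\cdot(\bu\otimes\bu),(-\Delta)^{n}\bu\bigr).
\end{equation}
Let $W=\sum_{\bk}|\hat\bu_{\bk}|$. Using
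$|\bp+\bq|^{n}\leq2^{n-1}(|\bp|^{n}+|\bq|^{n})$, the symmetry between $\bp$ and
$\bq$, and then the Cauchy-Schwarz inequality in $\bq$,
\begin{equation}\label{N}
|N|\leq2^{n}\sum_{\bp}|\hat\bu_{\bp}|\sum_{\bq}|\bq|^{n}|\hat\bu_{\bq}|\,
|\bp+\bq|^{n+1}|\hat\bu_{\bp+\bq}|
\leq2^{n}\,W\,F_{n}^{1/2}F_{n+1}^{1/2}.
\end{equation}
The shell $\max(|k_{1}|,|k_{2}|,|k_{3}|)=i$ contains $24i^{2}+2\leq26i^{2}$
lattice points, so for any $r>0$ and any integer $m\geq1$
\[
\sum_{\bk}\frac{1}{|\bk|^{2}\bigl(1+(r|\bk|)^{2m}\bigr)}
\leq\sum_{i\geq1}\frac{26}{1+(ri)^{2m}}
\leq\frac{26}{r}\int_{0}^{\infty}\frac{dx}{1+x^{2m}}\leq\frac{64}{r}.
\]
The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{W}
W^{2}\leq64\,r^{-1}\bigl(F_{1}+r^{2m}F_{m+1}\bigr).
\end{equation}

\medskip\noindent
\textbf{Step 2:} Put $D=F_{1}+\rho^{2n}F_{n+1}$ and take $r=\rho$, $m=n$ in
(\ref{W}). Since $\rho^{2n}F_{n}=\eps\rho$ and $\rho^{2n}F_{n+1}\leq D$,
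inequality (\ref{N}) becomes
\begin{equation}\label{absorb}
\rho^{2n}|N|\leq2^{n}\,(64D/\rho)^{1/2}\,(\eps\rho)^{1/2}\,D^{1/2}
=\tfrac12D .
\end{equation}
Next, $1+x^{2n}\geq x^{2n-2}$ for all $x>0$. Applied to each Fourier mode with
$x=\rho|\bk|$, this shows that
\begin{equation}\label{Dlow}
D\geq\rho^{2n-2}F_{n}=\eps/\rho\geq\eps F_{n}^{\theta}.
\end{equation}
Finally, differentiation of $F_{n}=\eps\rho^{1-2n}$ gives
$\rho^{2n}\dot F_{n}=-(2n-1)\eps\dot\rho$. Multiplying (\ref{Fn}) by
$\rho^{2n}<1$, we obtain
\begin{equation}\label{rho}
-(2n-1)\eps\dot\rho\;\leq\;-2(D-F_{1})+D+2|P|
\;\leq\;2F_{1}+2|P|-\eps F_{n}^{\theta}.
\end{equation}
When (\ref{Leray}) is added the terms in $F_{1}$ cancel, and (\ref{P}) gives
(\ref{key}) on each regular interval.

\medskip\noindent
\textbf{Step 3:} To include the singular times it suffices to show that
(\ref{rho}), like (\ref{Leray}), holds in distributions on all of $(0,\infty)$.
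Multiply it by a test function $\chi\geq0$ and integrate by parts over
$(s,t_{j})$, where $s_{j}<s<t_{j}$. There is no boundary term at $t_{j}$:
either $t_{j}=\infty$, or $F_{n}\geq H_{1}\to\infty$ and so $\rho\to0$. The
boundary term at $s$ is non-negative and may be dropped from the left side,
leaving
\[
\int_{s}^{t_{j}}\bigl[(2n-1)\eps\rho\,\dot\chi+\eps F_{n}^{\theta}\chi\bigr]dt
\leq\int_{s}^{t_{j}}\bigl(2F_{1}+2|P|\bigr)\chi\,dt .
\]
Now let $s\downarrow s_{j}$ and sum over $j$. Monotone convergence applies to
the term in $F_{n}^{\theta}$, and dominated convergence to the others. This
proves both assertions.
\end{proof}

\subsection{Long-time averages of the moments}\label{longav}

\begin{theorem}\label{avthm}
For every weak solution and every $n\geq1$,
\begin{equation}\label{knav}
\av{L\kn}\leq c_{n}\Rey^{\lambda_{n}},\qquad
\lambda_{n}=3-\frac{5}{2n}+\frac{\delta}{n},
\end{equation}
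where one may take $c_{n}=4^{n+9}$. For $n\geq2$ the bound remains true without
the term $\delta/n$.
\end{theorem}

\begin{proof}
Multiply (\ref{key}) by $E^{-\theta}$, which lies between $F_{0}^{-\theta}$ and
$2F_{0}^{-\theta}$, and note that $(F_{n}/F_{0})^{\theta}=\kn^{1+\theta}$. The
first term becomes the derivative of $\Psi(E)$, where
$\Psi(x)=\int_{1/2}^{x}y^{-\theta}dy$ and $0\leq\Psi(E)\leq\Psi(F_{0})$.
Integration over any bounded interval $J$ gives\footnote{To justify the chain
rule, mollify (\ref{key}) in time, multiply by the power $-\theta$ of the
mollified $E$, and integrate between two Lebesgue points of $E$ in $J$. As the
mollification is removed, the multiplier stays below $2$ and converges almost
everywhere, while the undifferentiated terms converge in $L^{1}$. Then let the
two points tend to the ends of $J$.}
\begin{equation}\label{int}
\eps\int_{J}\kn^{1+\theta}\,dt\leq12\,\Gr\int_{J}F_{0}^{1/2-\theta}\,dt
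+\Psi\Bigl(\sup_{J}F_{0}\Bigr).
\end{equation}
Take $J=(0,T)$. The last term is bounded independently of $T$, so by Jensen's
inequality and (\ref{GrRe})
\[
\eps\av{\kn}^{1+\theta}\leq12\,\Gr\av{F_{0}^{1/2-\theta}}\leq
\begin{cases}
12\,\Gr\av{F_{0}}^{1/2-\theta}\leq108\,\Rey^{3-2\theta}, & n\geq2,\\[3pt]
12\,\Gr\,\phi^{-1/2}\leq48\,\Rey^{1+2\delta}, & n=1.
\end{cases}
\]
The result follows because $(3-2\theta)/(1+\theta)=3-\frac{5}{2n}$,
$\;\frac12(1+2\delta)=\lambda_{1}$ and $108L/\eps<4^{n+9}$.
\end{proof}

\section{Intermittency: good and bad intervals}\label{inter}

The main result, Theorem 3 of \cite{GD}, can now be stated and proved.

\begin{theorem}\label{mainthm}
Let $n\geq1$ and $0<\mu<1$, and let $c_{n}$ be any constant for which
(\ref{knav}) holds. Every weak solution satisfies
\begin{equation}\label{main}
\av{\left[c_{n}\frac{\knp}{\kn}\right]^{1/\mu-1}
-\Bigl[(L\kn)^{\mu}\Rey^{-\lambda_{n}}\Bigr]^{1/\mu-1}}>0,
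\end{equation}
and there is at least one interval of time throughout which
\begin{equation}\label{gooddef}
c_{n}\frac{\knp}{\kn}\geq(L\kn)^{\mu}\Rey^{-\lambda_{n}} .
\end{equation}
\end{theorem}

\begin{remark}
The first term in (\ref{main}) is not assumed to have a finite average. The
proof bounds the whole integrand from below by a function whose average is
finite and positive.
\end{remark}

\begin{proof}
Write $\alpha=1/\mu-1$ and $M=c_{n}\Rey^{\lambda_{n}}$, so that $\alpha>1-\mu$
and $M\geq\av{L\kn}\geq2\pi$. Since $\knp\geq\kn$, the integrand in
(\ref{main}) is at least
\[
g=c_{n}^{\alpha}\Bigl[1-M^{-\alpha}(L\kn)^{1-\mu}\Bigr].
\]
By Jensen's inequality
$\av{g}\geq c_{n}^{\alpha}\bigl[1-M^{1-\mu-\alpha}\bigr]>0$, which proves
(\ref{main}). In particular $g>0$ on a set of positive measure, and hence at
some point of a regular interval. By continuity $g>0$ near that point, and
there (\ref{gooddef}) holds.
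\end{proof}

Following \cite{GD}, a regular time is called \emph{good} if (\ref{gooddef})
holds and \emph{bad} if it fails. An open interval is good, or bad, if almost
all of its points are. At a bad time
\begin{equation}\label{badlow}
L\kn>M^{1/\mu}=\bigl(c_{n}\Rey^{\lambda_{n}}\bigr)^{1/\mu}.
\end{equation}
As in \cite[Theorem 4]{GD}, Markov's inequality and (\ref{knav}) then limit the
long-time fraction of bad times to $M^{1-1/\mu}$. The ratio of good time to bad
time is thus at least $(c_{n}\Rey^{\lambda_{n}})^{1/\mu-1}-1$.

\subsection{Regularity on the good intervals}\label{good}

The next statement and the idea of its proof are those of \cite[\S4.1]{GD}. It
is included to show that no further estimate of the nonlinear term is needed.

\begin{proposition}\label{goodprop}
Suppose that $n\geq2$ and $\mu>\frac{1}{2(n+1)}$, or that $n=1$ and
$\mu>\frac12$. Then $\bu$ is smooth on every good interval.
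\end{proposition}

\begin{proof}
Let $C$ denote constants independent of $t$, and recall that
$1\leq F_{0}\leq C$. At the regular times of a good interval, continuity gives
$R:=\knp/\kn\geq C^{-1}\kn^{\mu}$. Taking $m=1$ and $r=(F_{1}/F_{2})^{1/2}$ in
(\ref{W}) shows that $W^{2}\leq C\kappa_{1}\kappa_{2}^{2}$, while (\ref{N})
gives $2|N|\leq F_{n+1}+4^{n}W^{2}F_{n}$. Hence, by (\ref{Fn}),
\[
\dot F_{n}/F_{n}\leq-\kn^{2}R^{2n+2}+C\kappa_{1}\kappa_{2}^{2}.
\]
The positive term is at most $C\kn^{3}$ if $n\geq2$ and equals
$C\kappa_{1}^{3}R^{2}$ if $n=1$. The ratio of $\kn^{2}R^{2n+2}$ to it is
therefore at least $C^{-1}\kn^{2\mu(n+1)-1}$ or $C^{-1}\kappa_{1}^{2\mu-1}$
respectively. In either case $F_{n}$ decreases whenever it is large enough, so
no $t_{j}$ lies in the good interval. Since the regular intervals are dense,
the good interval is contained in one of them.
\end{proof}

\section{How wide are the bad intervals?}\label{bad}

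Inequality (\ref{int}) holds on every bounded interval, so it can also be used
inside a bad one. Define
\begin{equation}\label{dn}
d_{n}=(1+\theta)\frac{\lambda_{n}}{\mu}-4(1-\theta).
\end{equation}
In this section $c$ denotes constants that depend only on $n$, $\mu$ and
$c_{n}$.

\begin{theorem}\label{widththm}
Suppose that $d_{n}>0$ and that $\Rey$ is large enough in terms of $n$, $\mu$,
$\delta$ and $c_{n}$. After the initial transient, the width of any bad
interval satisfies
\begin{equation}\label{width}
\omega_{0}(\Delta t)_{b}\leq c\,\Rey^{-d_{n}}\quad(n\geq2),\qquad
\omega_{0}(\Delta t)_{b}\leq c\,\Rey^{-d_{1}}\ln\Rey\quad(n=1).
\end{equation}
\end{theorem}

\begin{remark}
Theorem 5 of \cite{GD}, whose proof also discards the transient, treats
$n\geq2$ in terms of $a_{n}=(1-\theta)\lambda_{n+1}/\mu-4\theta-5$. Its bounds
are $c\,\Rey^{-a_{n}}$ for $a_{n}\geq1$ and $c\,\Rey^{-1}\ln\Rey$ for
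$0<a_{n}<1$. Since
$(1+\theta)\lambda_{n}\geq3-2\theta>(1-\theta)\lambda_{n+1}$, we have
$d_{n}>a_{n}+1$, so (\ref{width}) improves on both. The case $n=1$ was left
open there.
\end{remark}

\begin{proof}
Let $J$ be a bounded sub-interval of the bad interval. Use (\ref{badlow}) on
the left of (\ref{int}), and $\phi\leq F_{0}\leq2\,\Gr^{2}\leq32\,\Rey^{4}$ on
the right. For $n\geq2$ we have $\Psi(x)\leq\frac32x^{1-\theta}$, so the right
side is at most $c\,\Rey^{4(1-\theta)}(|J|+1)$ and
\[
\Rey^{d_{n}}|J|\leq c\,(|J|+1).
\]
For $n=1$ we have $\Psi(x)=\ln2x$, and
\[
\Rey^{d_{1}}|J|\leq c\,\bigl(\Rey^{2\lambda_{1}}|J|+\ln\Rey\bigr),
\qquad d_{1}=2\lambda_{1}/\mu>2\lambda_{1}.
\]
In both cases the term in $|J|$ on the right is absorbed into the left side
when $\Rey$ is large.
\end{proof}

\section{Discussion}\label{disc}

The passage from Theorem \ref{avthm} to Theorem \ref{mainthm} was already brief
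in \cite{GD}; the saving is in what precedes it. Each $n\geq1$ is treated on
its own by the same calculation. There is no separate enstrophy estimate, no
Gagliardo-Nirenberg or commutator inequality, and no auxiliary ratio of norms
to be averaged. Even the bound on $\av{F_{1}}$ is not required, because $F_{1}$
cancels between (\ref{Leray}) and (\ref{rho}). The estimates of Foias,
Guillop\'e \& Temam are a by-product: averaging (\ref{key}) as it stands gives
\[
\av{F_{n}^{1/(2n-1)}}\leq54\cdot4^{n+4}\,\Rey^{3}.
\]

The further results of \cite{GD} on intersections of bad intervals, dangerous
sub-intervals and conditional regularity have not been revisited. Nor does the
method exclude singularities inside a bad interval. A singularity corresponds
to $\rho$ reaching zero, and (\ref{rho}) permits this provided that enough
energy is dissipated on the way.

\end{document}
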